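\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem 1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\sn}{\slashed{\nabla}}
\newcommand{\rb}{\bar r_+}
\newcommand{\rt}{r_{\mathrm{trap}}}
\newcommand{\rp}{r_{\mathrm{ph}}}
\newcommand{\Pt}{\mathcal{P}_{\mathrm{trap}}}
\newcommand{\MS}{\mathcal{MS}}
\newcommand{\MSt}{\widetilde{\mathcal{MS}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}

\title[A short proof of boundedness and Morawetz estimates]{A short proof of the boundedness and Morawetz estimates on subextremal Kerr--de~Sitter}
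\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mavrogiannis proved that solutions of the Klein--Gordon equation on a subextremal Kerr--de~Sitter spacetime obey a uniform energy bound and a Morawetz estimate, provided that Carter's radial ode has no real modes along a family of parameters reaching Schwarzschild--de~Sitter. We give a short, self-contained proof of the whole theorem, including its unconditional axisymmetric case. One explicit Morawetz current serves for all large frequencies. The continuity argument is an application of the maximum principle. Boundedness follows by polarizing the conservation law for angular momentum.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Rotating black holes in a universe with cosmological constant $\Lambda=3/l^2>0$ are modelled by the Kerr--de~Sitter solutions of $Ric[g]=\Lambda g$, found by Carter~\cite{Ca}. For mass $M$ and rotation parameter $a$, the metric in Boyer--Lindquist coordinates is
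\begin{equation}\label{eq:metric}
g=\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{r^2+a^2}{\Xi}d\varphi\Big)^2
-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\varphi\Big)^2,
\end{equation}
where
\[
\Delta=(r^2+a^2)\Big(1-\frac{r^2}{l^2}\Big)-2Mr,\quad \rho^2=r^2+a^2\cos^2\theta,\quad
\Delta_\theta=1+\frac{a^2}{l^2}\cos^2\theta,\quad \Xi=1+\frac{a^2}{l^2}.
\]
The parameters are \emph{subextremal} if $\Delta$ has four distinct real roots. The two largest, $r_+<\rb$, locate the event horizon and the cosmological horizon. Between them we consider
\begin{equation}\label{eq:KG}
\Box_g\psi-\mu^2\psi=0,\qquad \mu\geq0 .
\end{equation}
Mavrogiannis~\cite{Ma} established boundedness and Morawetz estimates for \eqref{eq:KG} under the following hypothesis, made precise in Definition~\ref{def:MS}.
\begin{quote}
(MS)\quad The pair $(a,M)$ is connected to $\{a=0\}$ through subextremal parameters for which Carter's radial ode has no outgoing mode of real frequency.
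\end{quote}
The purpose of this paper is to give a much shorter proof of that theorem.

\subsection{Previous results}

For $a=0$, decay was proved by Dafermos--Rodnianski~\cite{DR07} and Bony--H\"afner~\cite{BH}. Dyatlov~\cite{Dy} treated small $a$. Vasy~\cite{Va} and, in the full subextremal range, Petersen--Vasy~\cite{PV} expanded solutions in quasinormal modes. Their estimates lose regularity at the trapped set, so they do not bound the energy by the initial energy. Hintz~\cite{H2} has recently proved mode stability for all subextremal parameters when $\mu^2\leq\sqrt2\,\Lambda$. As far as we know, \cite{Ma} contains the only earlier proof of Theorem~1.

For $\Lambda=0$ and $|a|<M$, the corresponding theorem is due to Dafermos--Rodnianski--Shlapentokh-Rothman~\cite{DRSR}. He--Klainerman~\cite{HK} give a physical space proof at higher regularity, and Shlapentokh-Rothman--Tohaneanu~\cite{ST} give another approach to boundedness.

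\subsection{Review of \cite{Ma}}

The proof in \cite{Ma} adapts that of \cite{DRSR} and has three main parts. First, frequency space is divided into nine regimes, several of which are divided again, and currents are built for each. Second, the Fourier transform in time is justified by a continuity argument which uses interpolating metrics and higher order estimates. Third, to prove boundedness, the solution is extended to the past and cut into many frequency pieces, each with its own timelike vector field.

\subsection{The rough version of Theorem 1}

Let $\Sigma_\tau=\{t^\star=\tau\}$ be spacelike slices joining the two future horizons, and let $E[\psi](\tau)$ be the nondegenerate energy on $\Sigma_\tau$.

\begin{mainthm}[rough version, \cite{Ma}]
Let $(a,M,l)$ be subextremal and let $\psi$ solve \eqref{eq:KG}. Suppose that \emph{(MS)} holds or that $\psi$ is axisymmetric. Then, for $\tau_2\geq\tau_1$,
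\[
E[\psi](\tau_2)+\int_{\tau_1}^{\tau_2}\!\!\int_{\Sigma_\tau}
\mu^2|\psi|^2+|Z^\star\psi|^2+1_{\{r\notin[R^-,R^+]\}}|\partial\psi|^2
\lesssim E[\psi](\tau_1),
\]
where $[R^-,R^+]\subset(r_+,\rb)$ and $Z^\star$ is a regular radial vector field. The quantity $E[\psi](\tau)+\int_{\Sigma_\tau}|\psi|^2$ is also bounded by a multiple of its initial value. If $a=0$ or $\psi$ is axisymmetric, the integrand degenerates at one radius only.
\end{mainthm}

The detailed version, in Section~\ref{sec:main}, adds the horizon fluxes and the frequency dependent description of the degeneration. By \cite{H2} and the connectedness of the subextremal parameter set \cite[Lemma~2.1]{Ma}, (MS) always holds when $\mu^2\leq\sqrt2\,\Lambda$. We do not use this fact.

\subsection{Discussion of the proof}

We assume only textbook material: the Cauchy problem for linear wave equations, the Sturm--Liouville and Frobenius theories, and basic Fourier and functional analysis. No result of the papers cited above is needed.

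\subsubsection{Fixed frequency estimates}
At large frequency the radial ode is governed by a quartic $q(r)$ with no cubic term. Hence $q''$ is increasing for $r>0$. This gives in a few lines the instability of trapping, known from \cite{PV} and \cite[\S13]{Ma}. It also shows that one current, \eqref{eq:J}, centred at the minimum of $q$, works for all large frequencies. Bounded frequencies are handled by compactness.

The elementary currents which we combine are those of \cite{DRSR,Ma}. We take two further ideas from these papers. Superradiant frequencies are not trapped, and the energy term in the ode estimate should keep its sign until Plancherel's theorem has been applied.

\subsubsection{The continuity argument}
We fix the azimuthal number and exclude growing modes by deforming $(a,M)$. This is a classical strategy, see Hartle--Wilkins~\cite{HW} and Hintz~\cite[\S3.9]{H1}, \cite{H2}. We use the redshift of Dafermos--Rodnianski~\cite{DR13} at complex frequency, as Warnick~\cite{Wa} does. Given the estimate on the real axis, the maximum principle and a Neumann series complete the argument. No Fredholm theory or microlocal analysis is required.

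\subsubsection{Boundedness}
Once the horizon fluxes are bounded, the only missing quantity is the $L^2(\Sigma_\tau)$ norm of $\partial_\varphi\psi$. A similar reduction appears in \cite[\S1.3]{HK}. We add to $\psi$ a small multiple of the solution with data $(0,\partial_\varphi\psi)$ on $\Sigma_\tau$. This changes the angular momentum by a multiple of the square of the missing norm. But all angular momentum eventually crosses the horizons, where it is under control. The argument is akin to the duality in Kato's theory of smooth operators~\cite{Ka}. We have not seen it, or the current \eqref{eq:J}, used for this problem before.

\subsection{Outline}

Sections~\ref{sec:geometry}--\ref{sec:Carter} contain the preliminaries. Section~\ref{sec:main} states Theorem~1 and the fixed frequency estimate behind it. Section~\ref{sec:continuity} is the continuity argument. Sections~\ref{sec:Morawetz} and~\ref{sec:boundedness} prove the Morawetz and boundedness estimates. The fixed frequency estimate is proved in Section~\ref{sec:ode}, independently of Sections~\ref{sec:continuity}--\ref{sec:boundedness}.

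\section{The Kerr--de~Sitter spacetime}\label{sec:geometry}

\subsection{The subextremal parameters}
Fix $l>0$ and $\mu\geq0$. Let $\mathcal B_l\subset\R\times(0,\infty)$ be the set of subextremal pairs $(a,M)$. By Descartes' rule of signs, $\Delta$ has exactly one negative root, so $r_+>0$. Put $I=[r_+,\rb]$. A prime always denotes $\partial_r$. Then $\Delta>0$ in the interior of $I$, and
\[
\Delta'(r_+)>0>\Delta'(\rb),\qquad \Delta<r^2+a^2\ \text{ on } I .
\]

\subsection{Star coordinates}
Let $h\in C^\infty(I)$ be any real function with
\begin{equation}\label{eq:h}
h(r_+)=-1,\qquad h(\rb)=1,\qquad k:=\frac{1-h^2}{\Delta}>\frac{a^2}{(r^2+a^2)^2}\ \text{ on } I.
\end{equation}
An example, which has $k\geq(r^2+a^2)^{-1}$ and depends smoothly on $(a,M)$, is
\begin{equation}\label{eq:hexample}
h=(2x-1)\sqrt{1-\frac{\Delta}{r^2+a^2}},\qquad x=\frac{r-r_+}{\rb-r_+}.
\end{equation}
Define $dt^\star=dt-h(r^2+a^2)\Delta^{-1}dr$ and $d\varphi^\star=d\varphi-ha\Xi\Delta^{-1}dr$. In the coordinates $(t^\star,r,\theta,\varphi^\star)$ set
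\[
T=\partial_{t^\star},\qquad \Phi=\partial_{\varphi^\star},\qquad W=(r^2+a^2)T+a\Xi\Phi,\qquad Y=\Delta\partial_r-hW .
\]
Thus $\Delta^{-1}Y$ is the Boyer--Lindquist vector field $\partial_r$. The metric extends smoothly to $\mathcal M=\R_{t^\star}\times\Sigma$, where $\Sigma=I\times\Sph$. The operator $P=\rho^2(\Box_g-\mu^2)$ is
\begin{equation}\label{eq:P}
P=\partial_r\Delta\partial_r-\partial_r hW-hW\partial_r-kW^2
+\frac{1}{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta
+\frac{(a\sin^2\theta\,T+\Xi\Phi)^2}{\Delta_\theta\sin^2\theta}-\mu^2\rho^2 ,
\end{equation}
and $\rho^2g^{-1}$ can be read off from its principal part. The inequality in \eqref{eq:h} says exactly that
\[
\alpha:=-\rho^2g^{-1}(dt^\star,dt^\star)=k(r^2+a^2)^2-\frac{a^2\sin^2\theta}{\Delta_\theta}>0,
\]
that is, that the slices $\Sigma_\tau=\{t^\star=\tau\}$ are spacelike.\footnote{In \cite{Ma} the slices are required to be spacelike, but $h=\mp1$ is also prescribed near the endpoints. We keep the first requirement, since the second would give $\alpha\leq0$ there. Adding a function in $C^\infty(I)$ to $\varphi^\star$ does not affect Theorem~1.} Let $n$ be their future unit normal. By \eqref{eq:metric}, $g(W,W)=-\rho^2\Delta$. So $W$ is future timelike in the interior of $\mathcal M$. It is the null generator of $\mathcal H=\partial\mathcal M$, the union of the two future horizons.

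\subsection{Notation}
We write $\sn$ for the gradient of the round sphere, $\nabla=(\partial_r,\sn)$ and $\partial=(T,\nabla)$. Integrals are taken with respect to $dt^\star$, $dr$ and the round measure, unless stated otherwise. These measures are comparable to the geometric ones. Both spheres of $\partial\Sigma$ are counted positively. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$ of $\Sigma$, $I$ or $\Sph$, and the product is linear in its first entry. Implicit constants may depend on $a,M,l,\mu,h$. They are independent of all frequencies, except in Section~\ref{sec:continuity}.

\section{Preliminaries for the Klein--Gordon equation}\label{sec:prelim}

Functions are complex valued. Smooth data on $\Sigma_\tau$ and a smooth source determine a unique smooth solution in $\{t^\star\geq\tau\}$, which obeys the usual Sobolev estimates on finite time intervals. By stationarity, each Sobolev norm of a solution of \eqref{eq:KG} grows at most at a fixed exponential rate.

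\subsection{The energy identity}
Define
\[
E[\psi](\tau)=\int_{\Sigma_\tau}|\partial\psi|^2+\mu^2|\psi|^2,\qquad
\cF[\psi](\tau_1,\tau_2)=\int_{\mathcal H\cap\{\tau_1\leq t^\star\leq\tau_2\}}|T\psi|^2+|\sn\psi|^2+\mu^2|\psi|^2 .
\]
Let $\mathbb T=\Re(d\psi\otimes d\bar\psi)-\frac12\big(g^{-1}(d\psi,d\bar\psi)+\mu^2|\psi|^2\big)g$. For a vector field $X$ commuting with $T$, let $E^X$ be the integral of $\mathbb T(X,n)$ over $\Sigma_\tau$, let $\cF^X$ be the integral of $\mathbb T(X,W)$ over $\mathcal H$, and put $\cK^X=-\frac12\mathbb T_{\beta\gamma}(\mathcal L_Xg^{-1})^{\beta\gamma}$. Here the geometric volume forms are used. The divergence theorem gives
\begin{equation}\label{eq:energy}
E^X(\tau_2)+\cF^X(\tau_1,\tau_2)+\int_{\{\tau_1\leq t^\star\leq\tau_2\}}
\Big(\cK^X+\rho^{-2}\Re\big(P\psi\,\overline{X\psi}\big)\Big)dg=E^X(\tau_1).
\end{equation}
If $X$ is future timelike on $\mathcal M$, then $E^X\sim E$. If it is future timelike on $\mathcal H$, then $\cF^X\sim\cF$. The fields $T$ and $\Phi$ are Killing and tangent to $\mathcal H$, so $\cK^T=\cK^\Phi=0$ and $|\cF^T|+|\cF^\Phi|\lesssim\cF$.

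\subsection{A conserved quantity for $\mu=0$}
Let $\mu=0$. Integrating \eqref{eq:P} over $\Sigma_\tau$, we find for every smooth $\psi$ that
\begin{equation}\label{eq:Q}
\frac{dQ}{d\tau}=-\int_{\Sigma_\tau}P\psi,\qquad
Q(\tau):=\int_{\partial\Sigma_\tau}(r^2+a^2)\psi+\int_{\Sigma_\tau}\big(h(r^2+a^2)\psi'+\alpha T\psi\big).
\end{equation}
By the trace and Poincar\'e inequalities, $Q$ is a fixed positive multiple of the mean of $\psi$, up to an error $O(\|\partial\psi\|)$. Hence, on each slice,
\begin{equation}\label{eq:Poincare}
\|\psi\|+\|\partial\psi\|\sim|Q|+\|\partial\psi\| .
\end{equation}

\subsection{The operator $P(\omega)$}
For $m\in\mathbb Z$, let $C^\infty_m$ and $L^2_m$ consist of the functions $v$ on $\Sigma$ with $\Phi v=imv$. For $\omega\in\mathbb C$ and $v\in C_m^\infty$ we have $P(e^{-i\omega t^\star}v)=e^{-i\omega t^\star}P(\omega)v$, where
\begin{align}
P(\omega)v&=(\Delta v')'+i(hKv)'+ihKv'+(kK^2-\mu^2r^2)v-A(\omega)v,\label{eq:Pomega}\\
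A(\omega)&=-\frac1{\sin\theta}\partial_\theta\Delta_\theta\sin\theta\,\partial_\theta
+\frac{H^2}{\Delta_\theta\sin^2\theta}+\mu^2a^2\cos^2\theta,\label{eq:A}
\end{align}
and
\[
K(r)=(r^2+a^2)\omega-a\Xi m,\qquad H(\theta)=a\omega\sin^2\theta-\Xi m .
\]
For real $\omega$, integration by parts gives
\begin{equation}\label{eq:ImP}
\Im\langle P(\omega)v,v\rangle=\int_{\partial\Sigma}K|v|^2 .
\end{equation}
Put $D_r=\partial_r\Delta\partial_r$ and $D_\theta=\operatorname{div}_{\Sph}\Delta_\theta\sn$. Since $H+\Delta_\theta m=(a\omega-a^2l^{-2}m)\sin^2\theta$, we have
\begin{equation}\label{eq:U}
A(\omega)=-D_\theta+U+\mu^2a^2\cos^2\theta,\qquad
U=\frac{H^2-\Delta_\theta^2m^2}{\Delta_\theta\sin^2\theta}\in C^\infty(\Sph),\quad |U|\lesssim|\omega|^2+m^2 .
\end{equation}
Moreover $\langle D_rv,D_\theta v\rangle=\int_\Sigma\Delta\Delta_\theta|\sn v'|^2\geq0$, so
\begin{equation}\label{eq:split}
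\|D_rv\|^2+\|D_\theta v\|^2\leq\|(D_r+D_\theta)v\|^2 .
\end{equation}
Let $\cX_m$ be the closure of $C_m^\infty$ in the norm $\|v\|_{\cX}=\|v\|+\|\nabla v\|+\|D_rv\|+\|D_\theta v\|$. It contains $H^2(\Sigma)\cap L^2_m$. The operators $P(\omega):\cX_m\to L^2_m$ are bounded and depend polynomially on $\omega$.

\subsection{The redshift estimate}

\begin{lemma}\label{lem:redshift}
Let $\Im\omega\geq0$ and $\kappa=1+|\omega|+|m|$. For $v\in\cX_m$,
\begin{equation}\label{eq:redshift}
\|\nabla v\|\lesssim\|P(\omega)v\|+\kappa\|v\|,\qquad
\|v\|_\cX\lesssim\kappa^2\big(\|P(\omega)v\|+\|v\|\big).
\end{equation}
With the choice \eqref{eq:hexample}, the constants are locally uniform in $(a,M)\in\mathcal B_l$.
\end{lemma}

\begin{proof}
We compute the coefficient of $|\psi'|^2$ in $\cK^n$ on $\mathcal H$. There $dr$ is null and dual to $-hW/\rho^2$, and $W$ annihilates the function $n(r)$. So the coefficient is
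\[
-\tfrac12(\mathcal L_ng^{-1})(dr,dr)=-\tfrac12n(\Delta/\rho^2)=-\tfrac12\rho^{-2}\Delta'\,n(r).
\]
It is positive on both horizons, because $n(r)$ is a positive multiple of $-g^{-1}(dt^\star,dr)=h(r^2+a^2)/\rho^2$. By Cauchy--Schwarz, there are therefore $c,C>0$ such that, on all of $\mathcal M$,
\[
\cK^n\geq c|\psi'|^2-C\big(\Delta|\psi'|^2+|\sn\psi|^2+|T\psi|^2+|\psi|^2\big).
\]
Let $v$ be smooth and $f=P(\omega)v$. Apply \eqref{eq:energy} with $X=n$ to $\psi=e^{-i\omega t^\star}v$. The energy $E^n$ is nondecreasing in time and $\cF^n\geq0$, so the spacetime integral is nonpositive. Thus
\[
\|\nabla v\|^2\lesssim\int_\Sigma\big(\Delta|v'|^2+|\sn v|^2\big)+\kappa^2\|v\|^2+\|f\|\big(\|\nabla v\|+\kappa\|v\|\big).
\]
The integral on the right is at most $-\langle(D_r+D_\theta)v,v\rangle$. By \eqref{eq:Pomega} and \eqref{eq:U},
\begin{equation}\label{eq:principal}
\|(D_r+D_\theta)v\|\lesssim\|f\|+\kappa\|v'\|+\kappa^2\|v\| .
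\end{equation}
Hence $\|\nabla v\|^2\lesssim(\|f\|+\kappa\|v\|)(\|\nabla v\|+\kappa\|v\|)$, which gives the first estimate. The second follows from the first, \eqref{eq:split} and \eqref{eq:principal}. With \eqref{eq:hexample}, all coefficients above depend continuously on $(a,M)$.
\end{proof}

\subsection{Small frequencies when $m=\mu=0$}
In this case $P(0)$ annihilates the constants, and we use the following estimate.

\begin{lemma}\label{lem:zero}
Let $m=\mu=0$. There is $\epsilon_0>0$ such that $\|\nabla v\|+|\omega|\|v\|\lesssim\|P(\omega)v\|$ for all $v\in\cX_0$ and all complex $\omega$ with $|\omega|\leq\epsilon_0$.
\end{lemma}

\begin{proof}
Let $v$ be smooth, $|\omega|\leq1$, $f=P(\omega)v$ and $\mathcal E=\|\nabla v\|+|\omega|\|v\|$. Since $\Delta v'$ vanishes on $\partial\Sigma$, Hardy's inequality gives $\|v'\|\lesssim\|D_rv\|$. Poincar\'e's inequality on $\Sph$ gives $\|\sn v\|\lesssim\|D_\theta v\|$. As $P(0)=D_r+D_\theta$, \eqref{eq:split} yields
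\[
\|\nabla v\|\lesssim\|f\|+|\omega|\|\nabla v\|+|\omega|\|v\| .
\]
For $\psi=e^{-i\omega t^\star}v$, \eqref{eq:Q} gives $|\omega||Q(0)|\lesssim\|f\|$. Then \eqref{eq:Poincare} gives $|\omega|\|v\|\lesssim\|f\|+|\omega|\mathcal E$. Altogether $\mathcal E\lesssim\|f\|+|\omega|\mathcal E$, and the last term is absorbed for small $|\omega|$.
\end{proof}

\section{Carter's separation of variables}\label{sec:Carter}

In this section $\omega$ is real.

\subsection{The angular part}
On functions on $\Sph$ with azimuthal number $m$, the operator $A(\omega)$ has an orthonormal basis of smooth eigenfunctions $S_{m\ell}$, $\ell\geq|m|$. Its eigenvalues $\lambda=\lambda_{m\ell}(\omega)$ are simple, nonnegative and continuous in $\omega$. We measure the size of a frequency $(\omega,m,\ell)$ by
\[
\nu=(\omega^2+m^2+\lambda)^{1/2}.
\]
By \eqref{eq:U},
\begin{equation}\label{eq:angular}
\Big\|\sn\sum_\ell c_\ell S_{m\ell}\Big\|^2\lesssim\sum_\ell\nu^2|c_\ell|^2 .
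\end{equation}
Since $K-aH=\rho^2\omega$, we have $\omega^2+m^2\lesssim K(r)^2+H(\theta)^2$ for all $r\in I$ and all $\theta$. By \eqref{eq:A}, $\min_\theta H^2\leq\Xi\lambda$. Hence there is $c_0>0$ with
\begin{equation}\label{eq:admissible}
K(r)^2+\lambda\geq c_0\nu^2\qquad\text{for all } r\in I .
\end{equation}

\subsection{The radial part}
We have $P(\omega)(uS_{m\ell})=(Lu)S_{m\ell}$, where $L$ is \eqref{eq:Pomega} with $\lambda$ in place of $A(\omega)$. At fixed frequency $Y$ acts by $Yu=\Delta u'+ihKu$, and
\begin{equation}\label{eq:L}
\Delta Lu=Y^2u+\big(K^2-\lambda\Delta-\mu^2r^2\Delta\big)u .
\end{equation}
If $\Theta$ is a real primitive of $hK/\Delta$ and $R=e^{i\Theta}u$, then $Lu=0$ becomes Carter's radial ode
\begin{equation}\label{eq:Carter}
\Delta(\Delta R')'+\big(K^2-\lambda\Delta-\mu^2r^2\Delta\big)R=0 .
\end{equation}
Write $K_+=K(r_+)$ and $\bar K_+=K(\rb)$. A frequency is \emph{superradiant} if $K_+\bar K_+<0$, which requires $am\neq0$. For $u\in C^\infty(I)$, \eqref{eq:ImP} reads
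\begin{equation}\label{eq:flux}
K_+|u(r_+)|^2+\bar K_+|u(\rb)|^2=\Im\langle Lu,u\rangle .
\end{equation}

\begin{lemma}\label{lem:modes}
Let $u\in H^1(I)$ be a nonzero solution of $Lu=0$. Then $u\in C^\infty(I)$, and either the frequency is superradiant or $\omega=m=\mu=0$.
\end{lemma}

\begin{proof}
Each endpoint $r_e$ of $I$ is a regular singular point of \eqref{eq:Carter}, with exponents $\pm i\beta$, where $\beta=K(r_e)/|\Delta'(r_e)|$. Near $r_e$, the function $e^{i\Theta}$ is $|r-r_e|^{-i\beta}$ times a smooth nonvanishing function. So the local solutions of $Lu=0$ are spanned by a smooth $u_1$ with $u_1(r_e)=1$ and a second solution $u_2$. If $\beta\neq0$, then $u_2$ is $|r-r_e|^{2i\beta}$ times a smooth nonvanishing function. If $\beta=0$, then $u_2-u_1\log|r-r_e|$ is smooth. In both cases $u_2'\notin L^2$. Hence $u$ is smooth and vanishes at neither endpoint.

By \eqref{eq:flux}, either $K_+\bar K_+<0$ or $K_+=\bar K_+=0$. In the second case $\omega=0$ and $K\equiv0$, so
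\[
0=-\langle Lu,u\rangle=\int_I\Delta|u'|^2+(\lambda+\mu^2r^2)|u|^2 .
\]
Thus $\lambda=\mu=0$, and $m=0$ by \eqref{eq:admissible}.
\end{proof}

\subsection{The mode stability condition}

\begin{definition}\label{def:MS}
Let $\MSt$ be the set of $(a,M)\in\mathcal B_l$ such that $Lu=0$ has no nonzero solution in $C^\infty(I)$ at any real frequency with $K_+\bar K_+\neq0$. By Lemma~\ref{lem:modes}, it contains the interval $\mathcal B_l\cap\{a=0\}$. Let $\MS$ be the connected component of $\MSt$ containing this interval. Condition (MS) means that $(a,M)\in\MS$.
\end{definition}

These are the sets defined in \cite{Ma}. There \eqref{eq:Carter} is written for $\sqrt{r^2+a^2}\,R$ in the tortoise coordinate, with a shifted separation constant.\footnote{The term $\mu^2a^2\sin^2\theta$ in the angular operator of \cite{Ma} is to be read with a minus sign, as separation of \eqref{eq:KG} requires.} The outgoing solutions at the two horizons correspond to the two local solutions $u_1$ above. So their Wronskian vanishes exactly when $Lu=0$ has a nonzero solution in $C^\infty(I)$.

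\subsection{The operator $\Pt$}
We use the transform $\widehat\Psi(\omega)=\int e^{i\omega t^\star}\Psi\,dt^\star$. If only $T\Psi$ is square integrable, we set $\widehat\Psi=(-i\omega)^{-1}\widehat{T\Psi}$ for $\omega\neq0$, as in \cite{Ma}. Given a Borel function $\rt(\omega,m,\ell)$, the operator $\Pt$ multiplies the $S_{m\ell}$ coefficient of $\widehat\Psi(\omega,r,\cdot)$ by $|1-\rt/r|$. Only $T\Pt\Psi$ and $\sn\Pt\Psi$ will appear. They are defined on each azimuthal mode by inverting the transform, and then summed over $m$. Using $(t,\varphi)$ in place of $(t^\star,\varphi^\star)$ gives the same operator.

\section{The detailed version of Theorem 1}\label{sec:main}

\subsection{The boundedness and Morawetz estimates}
Fix a smooth function $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $\psi_0$ denote the axisymmetric part of $\psi$. Let $\rp$ be the unique critical point of $\Delta/(r^2+a^2)^2$ in $I$, see Lemma~\ref{lem:rph}. For $a=0$ it equals $3M$.

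\begin{mainthm}[detailed version]
Let $l>0$, $\mu\geq0$ and $(a,M)\in\mathcal B_l$. There are radii $r_+<R^-<R^+<\rb$ and a function $\rt(\omega,m,\ell)\in(R^-,R^+)\cup\{0\}$ with the following property. Fix any smooth vector field $Z^\star$ on $\mathcal M$ which commutes with $T$ and equals the Boyer--Lindquist $\partial_r$ for $R^-\leq r\leq R^+$.

Let $\psi$ be a smooth solution of \eqref{eq:KG} in $\{t^\star\geq\tau_1\}$, and suppose that $(a,M)\in\MS$ or $\Phi\psi=0$. Put $\Psi=\chi(t^\star-\tau_1)(\psi-c)$, where $c=0$ if $\mu>0$ and $c$ is the mean of $\psi$ on $\Sigma_{\tau_1}$ if $\mu=0$. Then
\begin{multline}\label{eq:main1}
\int_{\{t^\star\geq\tau_1\}}\Big(\mu^2|\psi|^2+|\psi-\psi_0|^2+|Z^\star\psi|^2+1_{\{r\notin[R^-,R^+]\}}|\partial\psi|^2\\
+|T\Pt\Psi|^2+|\sn\Pt\Psi|^2\Big)\lesssim E[\psi](\tau_1),
\end{multline}
and, for all $\tau_2\geq\tau_1$,
\begin{align}
E[\psi](\tau_2)+\cF[\psi](\tau_1,\tau_2)&\lesssim E[\psi](\tau_1),\label{eq:main2}\\
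E[\psi](\tau_2)+\int_{\Sigma_{\tau_2}}|\psi|^2&\lesssim E[\psi](\tau_1)+\int_{\Sigma_{\tau_1}}|\psi|^2 .\label{eq:main3}
\end{align}
If $a=0$ or $\Phi\psi=0$, then also
\begin{equation}\label{eq:main4}
\int_{\{t^\star\geq\tau_1\}}(r-\rp)^2|\partial\psi|^2\lesssim E[\psi](\tau_1).
\end{equation}
The constants are independent of $\psi$, $\tau_1$ and $\tau_2$.
\end{mainthm}

\begin{remark}
The estimates extend to solutions of finite energy by density. Estimate \eqref{eq:main4} is the case ``$R^-=R^+$'' of \cite{Ma}. The constant $c$ is subtracted there in the course of the proof \cite[\S10]{Ma}. We put it in the statement because for $\mu=0$ the solution $\psi\equiv1$ has zero energy, while $T\chi\neq0$.
\end{remark}

\subsection{The main fixed frequency ode estimate}
Put $\sigma=K_++\bar K_+$. Then $|\sigma|\lesssim\nu$, and $-i\sigma$ is the symbol of the Killing field
\[
V=(r_+^2+\rb^2+2a^2)T+2a\Xi\Phi .
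\]

\begin{theorem}\label{thm:ode}
Let $(a,M)\in\mathcal B_l$. There are $\delta,C_1,C_2>0$ and a Borel function $\rt(\omega,m,\ell)$ with values in $[r_++\delta,\rb-\delta]\cup\{0\}$, and in $\{\rp,0\}$ when $am=0$, such that the following holds. Suppose that $(a,M)\in\MSt$ or $am=0$. Let $\omega\in\R$, $u\in C^\infty(I)$, $f=Lu$ and $z=r-\rt$. Then
\begin{equation}\label{eq:ode}
\|Yu\|^2+\|zu'\|^2+\nu^2\|zu\|^2+\big(\mu^2+\min(\nu,\nu^2)\big)\|u\|^2
\leq C_1\|f\|^2+C_2\,\sigma\Im\langle f,u\rangle .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:ode}. By density, \eqref{eq:ode} also holds for the coefficients $u$ of any $v\in\cX_m$. It implies $\min(1,\nu+\mu)\|u\|\lesssim\|f\|$, as one sees separately for $\nu\geq1$ and $\nu\leq1$. Summing over $\ell$ gives, under the same hypothesis,
\begin{equation}\label{eq:real}
\min(1,|\omega|+|m|+\mu)\|v\|\lesssim\|P(\omega)v\|,\qquad \omega\in\R,\ v\in\cX_m .
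\end{equation}

\section{The continuity argument}\label{sec:continuity}

In this section $m$ is fixed, and constants may depend on it and on the number $\Omega$ below. These constants will not enter Theorem~1. We write $\gamma=\Im\omega$ and $\mathbb H=\{\omega:\gamma\geq0\}$.

\begin{theorem}\label{thm:resolvent}
Suppose that $(a,M)\in\MS$ or $am=0$. For $\omega\in\mathbb H\setminus\{0\}$, the operator $P(\omega):\cX_m\to L^2_m$ is invertible, and
\begin{equation}\label{eq:resolvent}
\|\nabla v\|+(|\omega|+\mu)\|v\|\lesssim(1+|\omega|)\|P(\omega)v\| .
\end{equation}
\end{theorem}

\subsection{Large complex frequencies}

\begin{lemma}\label{lem:large}
Suppose that $(a,M)\in\MSt$ or $am=0$. There is $\Omega>0$ such that $\|v\|\lesssim\|P(\omega)v\|$ for all $\omega\in\mathbb H$ with $|\omega|\geq\Omega$. If $am=0$, every $\Omega>0$ has this property. With the choice \eqref{eq:hexample}, $\Omega$ can be chosen locally uniformly in $(a,M)$.
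\end{lemma}

\begin{proof}
Let $v$ be smooth and $f=P(\omega)v$. Write $P(\omega)=\alpha\omega^2+\omega P_1+P_0$. Identity \eqref{eq:ImP} determines $\Im\langle P_1v,v\rangle$ and $\Im\langle P_0v,v\rangle$, and we find
\[
\Im\big(\bar\omega\langle f,v\rangle\big)=\gamma|\omega|^2\langle\alpha v,v\rangle-\gamma\Re\langle P_0v,v\rangle
+\int_{\partial\Sigma}\big((r^2+a^2)|\omega|^2-a\Xi m\Re\omega\big)|v|^2 .
\]
The boundary term is nonnegative if $|\omega|\geq|a\Xi m|/(r_+^2+a^2)$. Since $A(0)\geq0$, \eqref{eq:Pomega} gives $\Re\langle P_0v,v\rangle\leq C|am|(\|v'\|+\|v\|)\|v\|$. For such $\omega$, Lemma~\ref{lem:redshift} and $\gamma\leq|\omega|$ now give
\[
\gamma|\omega|^2\|v\|\lesssim|\omega|\|f\|+|am|\gamma(1+|\omega|)\|v\| .
\]
The last term is absent if $am=0$. Otherwise it is absorbed for $|\omega|\geq\Omega$, with $\Omega$ locally uniform. Thus
\begin{equation}\label{eq:gamma}
\gamma|\omega|\|v\|\lesssim\|f\|\qquad\text{for }\omega\in\mathbb H,\ |\omega|\geq\Omega .
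\end{equation}
This proves the lemma when $\gamma\geq\Omega/2$. When $\gamma<\Omega/2$ we have $|\Re\omega|\geq\Omega/2$. Then \eqref{eq:real}, Lemma~\ref{lem:redshift} and \eqref{eq:gamma} give
\[
\|v\|\lesssim\|P(\Re\omega)v\|\lesssim\|f\|+\gamma\big(\|v'\|+|\omega|\|v\|\big)
\lesssim\|f\|+\gamma|\omega|\|v\|\lesssim\|f\| .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:resolvent}}
We use the method of continuity in the following form. Consider a norm continuous family of operators over a connected set, each of them bounded below. If one member is invertible, then all are. By Lemma~\ref{lem:redshift}, $P(\omega):\cX_m\to L^2_m$ is bounded below as soon as $\|v\|\lesssim\|P(\omega)v\|$.

\emph{Step 1: one invertible operator.}
Assume the hypothesis of Lemma~\ref{lem:large}. Fix a nonzero $\eta\in C_c^\infty((0,1))$ with $\eta\geq0$. Given $f\in C_m^\infty$, solve $P\phi=\eta(t^\star)f$ with $\phi=0$ for $t^\star\leq0$. If $\gamma$ exceeds the growth rate of the $H^2$ norm, then $\widehat\phi(i\gamma)\in\cX_m$ and $P(i\gamma)\widehat\phi(i\gamma)=\widehat\eta(i\gamma)f$, with $\widehat\eta(i\gamma)>0$. So $P(i\gamma)$ has dense range. For large $\gamma$ it is also bounded below, and hence invertible.

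\emph{Step 2: the case $am=0$.}
By Lemma~\ref{lem:large}, $P(\omega)$ is bounded below at every point of $\mathbb H\setminus\{0\}$. By Step~1 it is invertible there. Away from $0$, \eqref{eq:resolvent} follows from Lemmas~\ref{lem:large} and~\ref{lem:redshift}. Near $0$, it is Lemma~\ref{lem:zero} if $m=\mu=0$. Otherwise $P(0)$ is bounded below by \eqref{eq:real}, and this persists uniformly for small $|\omega|$.

\emph{Step 3: deformation of the parameters.}
Let $m\neq0$. Call $s=(a,M)\in\MS$ \emph{good} if $P_s(\omega)$ is invertible for all $\omega\in\mathbb H$. For good $s$, \eqref{eq:resolvent} holds by compactness when $|\omega|\leq\Omega$, and by Lemmas~\ref{lem:large} and~\ref{lem:redshift} otherwise. So we must show that every $s\in\MS$ is good.

Replacing $h$ by $\tilde h$ conjugates $P(\omega)$ by $\exp\big(i\int(\tilde h-h)K\Delta^{-1}dr\big)$, which is smooth and nonzero on $I$. Goodness is therefore independent of $h$, and we use \eqref{eq:hexample}. In the variable $x\in[0,1]$, the norm of $\cX_m$ is equivalent to $\|v\|_{H^1}+\|x(1-x)\partial_x^2v\|+\|\Delta_{\Sph}v\|$. So the spaces do not depend on $s$, and $P_s(\omega)$ is norm continuous in $(s,\omega)$.

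For each $s\in\MS$, \eqref{eq:real}, Lemma~\ref{lem:large} and Step~1 show that $P_s(\omega)$ is invertible on the connected set $\R\cup\{\omega\in\mathbb H:|\omega|\geq\Omega\}$. Together with Step~2, this shows that the points with $a=0$ are good.

Fix $s_0\in\MS$, choose $\Omega$ valid near $s_0$, and let $\mathbb D=\mathbb H\cap\{|\omega|\leq\Omega\}$. Since $P_{s_0}$ is invertible on the compact set $\partial\mathbb D$, there are $C>0$ and a neighbourhood $\mathcal U$ of $s_0$ in $\MS$ such that, for $s,\tilde s\in\mathcal U$,
\[
\|P_s(\omega)^{-1}\|\leq C\ \text{ on }\partial\mathbb D,\qquad
\|P_s(\omega)-P_{\tilde s}(\omega)\|<C^{-1}\ \text{ on }\mathbb D .
\]
Suppose that some $s\in\mathcal U$ is good. Then $P_s(\omega)^{-1}$ is holomorphic, so its norm is at most $C$ on all of $\mathbb D$ by the maximum principle. A Neumann series then inverts $P_{\tilde s}(\omega)$ on $\mathbb D$, so every $\tilde s\in\mathcal U$ is good. Goodness is thus locally constant on the connected set $\MS$. \qed

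\section{Proof of the Morawetz estimate of Theorem 1}\label{sec:Morawetz}

Take $\delta$ and $\rt$ from Theorem~\ref{thm:ode}, and set $R^-=r_++\delta/2$, $R^+=\rb-\delta/2$. Then
\begin{equation}\label{eq:weights}
1_{\{r\notin[R^-,R^+]\}}\lesssim|r-\rt|,\qquad\text{and}\qquad |r-\rp|\lesssim|r-\rt|\ \text{ if } am=0 .
\end{equation}
Since $|Z^\star\psi|\lesssim|Y\psi|+1_{\{r\notin[R^-,R^+]\}}|\partial\psi|$, it suffices to prove \eqref{eq:main1} with $Y$ in place of $Z^\star$. Every term in Theorem~1 is then a sum over azimuthal modes. So, here and in Section~\ref{sec:boundedness}, we assume that $\Phi\psi=im\psi$ and prove the estimates with constants independent of $m$. By stationarity we take $\tau_1=0$.

Put $F=P\Psi$. This function is smooth and supported in $\{0\leq t^\star\leq1\}$. The finite time energy estimate, with Poincar\'e's inequality if $\mu=0$, gives
\begin{equation}\label{eq:local}
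\int_{\{0\leq t^\star\leq1\}}|\partial\psi|^2+|\psi-c|^2+|\partial\Psi|^2+|F|^2\lesssim E[\psi](0).
\end{equation}

\subsection{Future integrability}
The transform $\widehat F$ is entire, and in $\mathbb H$ it decays faster than any power of $|\omega|$. Let $v(\omega)=P(\omega)^{-1}\widehat F(\omega)$. By Theorem~\ref{thm:resolvent}, the $L^2(\Sigma)$-valued function $(-i\omega v,\nabla v,\mu v)$ is holomorphic in the interior of $\mathbb H$, continuous on $\mathbb H\setminus\{0\}$, and $O((1+|\omega|)^{-2})$ there. For large $\Im\omega$ it is the transform of $(\partial\Psi,\mu\Psi)$. We may therefore move the contour in the inversion formula down to the real axis. It follows that $(\partial\Psi,\mu\Psi)\in L^2(\mathcal M)$, with Fourier transform $(-i\omega v,\nabla v,\mu v)$. In particular,
\begin{equation}\label{eq:integrable}
\int_0^\infty E[\psi](\tau)\,d\tau<\infty .
\end{equation}

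\subsection{Summing the fixed frequency estimates}
For real $\omega\neq0$ expand $v=\sum_\ell u_\ell S_{m\ell}$ and $\widehat F=\sum_\ell f_\ell S_{m\ell}$, so that $Lu_\ell=f_\ell$. Sum \eqref{eq:ode} over $\ell$ and integrate in $\omega$. The constants $C_1,C_2$ do not depend on the frequency, and $\sigma v=i\widehat{V\Psi}$. By Plancherel's theorem the right side becomes
\[
2\pi\int_{\mathcal M}\Big(C_1|F|^2-C_2\Re\big(F\,\overline{V\Psi}\big)\Big).
\]
The integrand is supported in $\{0\leq t^\star\leq1\}$, so this is $O(E[\psi](0))$ by \eqref{eq:local}.

On the left side of \eqref{eq:ode}, the first term controls $Y\Psi$. The last term controls $\mu\Psi$, and also $\Psi$ itself if $m\neq0$, since then $\nu\geq1$. By \eqref{eq:angular}, the third term controls $T\Pt\Psi$ and $\sn\Pt\Psi$. By \eqref{eq:angular} and \eqref{eq:weights}, the second and third terms control $1_{\{r\notin[R^-,R^+]\}}\partial\Psi$, and also $(r-\rp)\partial\Psi$ if $am=0$. Finally, $\Psi=\psi-c$ for $t^\star\geq1$, and the region $\{0\leq t^\star\leq1\}$ is covered by \eqref{eq:local}. This proves \eqref{eq:main1} and \eqref{eq:main4}. \qed

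\section{Proof of the boundedness estimates of Theorem 1}\label{sec:boundedness}

\subsection{The horizon fluxes}
Choose a smooth $\zeta(r)\geq0$ which vanishes on $[R^-,R^+]$ and is positive at $r_+$ and $\rb$. Apply \eqref{eq:energy} with $X=\zeta n$. The spacetime term is controlled by \eqref{eq:main1}, so
\begin{equation}\label{eq:horizon}
\sup_{\tau\geq0}E^{\zeta n}[\psi](\tau)+\cF[\psi](0,\infty)\lesssim E[\psi](0).
\end{equation}
Then \eqref{eq:energy} with $X=T$ gives $|E^T[\psi](\tau)|\lesssim E[\psi](0)$.

\subsection{Angular momentum}
Since $\Phi$ is tangent to $\Sigma_\tau$, we have $\mathbb T(\Phi,n)=\Re(\Phi\psi\,\overline{n\psi})$. By \eqref{eq:integrable}, $E^\Phi[\psi]$ tends to zero along a sequence of times tending to infinity. So \eqref{eq:energy} with $X=\Phi$ gives
\begin{equation}\label{eq:momentum}
|E^\Phi[\psi](\tau)|\lesssim\cF[\psi](\tau,\infty).
\end{equation}
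By stationarity, \eqref{eq:horizon} and \eqref{eq:momentum} apply to every smooth solution with azimuthal number $m$, whatever its initial time.

Fix $\tau\geq0$, and let $\mathcal A$ be the integral of $|\Phi\psi|^2$ over $\Sigma_\tau$ with respect to the induced volume form. Let $\phi$ solve \eqref{eq:KG} in $\{t^\star\geq\tau\}$ with
\[
\phi=0,\qquad n\phi=\Phi\psi\qquad\text{on }\Sigma_\tau .
\]
By \eqref{eq:horizon}, $\cF[\phi](\tau,\infty)\lesssim E[\phi](\tau)\lesssim\mathcal A$. For $\epsilon>0$, we apply \eqref{eq:momentum} to $\psi+\epsilon\phi$ and to $\psi$:
\[
\epsilon\mathcal A=E^\Phi[\psi+\epsilon\phi](\tau)-E^\Phi[\psi](\tau)
\lesssim\cF[\psi](\tau,\infty)+\epsilon^2\cF[\phi](\tau,\infty)
\lesssim E[\psi](0)+\epsilon^2\mathcal A .
\]
A small fixed $\epsilon$ gives $\mathcal A\lesssim E[\psi](0)$.

\subsection{Conclusion}
The vector field $(r^2+a^2)^{-1}W+\zeta n=T+\frac{a\Xi}{r^2+a^2}\Phi+\zeta n$ is future timelike on all of $\mathcal M$. Therefore
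\[
E[\psi](\tau)\lesssim|E^T[\psi](\tau)|+\mathcal A^{1/2}E[\psi](\tau)^{1/2}+E^{\zeta n}[\psi](\tau),
\]
and so $E[\psi](\tau)\lesssim E[\psi](0)$. With \eqref{eq:horizon}, this proves \eqref{eq:main2}. If $\mu>0$, \eqref{eq:main3} is contained in \eqref{eq:main2}. If $\mu=0$, it follows from \eqref{eq:main2} and \eqref{eq:Poincare}, because $Q$ is constant by \eqref{eq:Q}. \qed

\section{Fixed frequency analysis: proof of Theorem~\ref{thm:ode}}\label{sec:ode}

\subsection{The radial quartic}\label{subsec:quartic}
For $\nu>0$ put
\[
q(r)=\nu^{-2}\big(K(r)^2-\lambda\Delta(r)\big),
\]
and let $r_0$ be the smallest point of $I$ at which $q$ attains its minimum over $I$. Both depend only on $(\omega/\nu,m/\nu,\lambda/\nu^2)$. In this subsection we therefore set $\nu=1$ and, in view of \eqref{eq:admissible}, let $(\omega,m,\lambda)$ range over the compact set
\[
\mathcal Q=\big\{(\omega,m,\lambda)\in\R^2\times[0,\infty):\ \omega^2+m^2+\lambda=1,\ \ K^2+\lambda\geq c_0\text{ on }I\big\}.
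\]
If $q\leq0$ somewhere in $I$, then $\lambda>0$. At an endpoint of $I$ we have $q=K^2\geq0$, and if $q=0$ there, then $q'=-\lambda\Delta'$. Thus
\begin{equation}\label{eq:endpoints}
q(r_+)\leq0\implies q'(r_+)<0,\qquad q(\rb)\leq0\implies q'(\rb)>0 .
\end{equation}

\begin{lemma}\label{lem:convex}
If $\xi\in I$ and $q(\xi)\leq0\leq q'(\xi)$, then $q''>0$ on $[\xi,\rb]$.
\end{lemma}

\begin{proof}
We have $q'''=24(\omega^2+\lambda l^{-2})r>0$ on $I$, so it suffices to show that $q''(\xi)>0$. By \eqref{eq:endpoints}, $\xi>r_+$. If $q''(\xi)\leq0$, then $q$ is strictly concave on $[r_+,\xi]$. This gives $q(r_+)<q(\xi)+q'(\xi)(r_+-\xi)\leq0$, which is false.
\end{proof}

\begin{lemma}\label{lem:quartic}
For all sufficiently small $\delta>0$, the following hold throughout $\mathcal Q$.
\begin{enumerate}
\item If $q(r_0)\leq\delta$, then $r_++\delta\leq r_0\leq\rb-\delta$.
\item If $r\in I$ and $q(r)\leq\delta$, then $(r-r_0)q'(r)\geq\delta(r-r_0)^2$.
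\item If $K$ vanishes somewhere in $I$, then $q(r_0)<-\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise, by compactness, some $q$ attains a nonpositive minimum at an endpoint. This contradicts \eqref{eq:endpoints}.

(2) Suppose that the claim fails for $\delta_j\to0$, for quartics $q_j$ with minimum points $r_{0,j}$, at points $r_j$. By (1), $q_j'(r_{0,j})=0$ for large $j$. So the mean of $q_j''$ between $r_{0,j}$ and $r_j$ is less than $\delta_j$. Along a subsequence, $q_j\to q$, $r_{0,j}\to\xi_0$ and $r_j\to\xi$. Then $q(\xi_0)\leq q(\xi)\leq0$ and $q'(\xi_0)=0$. The mean of $q''$ between $\xi_0$ and $\xi$, read as $q''(\xi_0)$ if the points coincide, is nonpositive. If $\xi\geq\xi_0$, this contradicts Lemma~\ref{lem:convex} at $\xi_0$. If $\xi<\xi_0$, it gives $q'(\xi)\geq0$, and then it contradicts Lemma~\ref{lem:convex} at $\xi$.

(3) The triples for which $K$ has a zero in $I$ form a compact subset of $\mathcal Q$, so it suffices to show that $\min_Iq<0$ for each of them. At an interior zero of $K$ we have $q=-\lambda\Delta<0$. If the zero is an endpoint, then $q<0$ nearby by \eqref{eq:endpoints}.
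\end{proof}

\begin{lemma}\label{lem:rph}
The function $G=\Delta/(r^2+a^2)^2$ has exactly one critical point $\rp$ in $I$, and it is interior. If $am=0$ and $q'(r_0)=0$, then $|r_0-\rp|\lesssim|q(r_0)|$.
\end{lemma}

\begin{proof}
The function $G$ has an interior maximum, and $G'\neq0$ at the endpoints. If $G'(\xi)=0$, the quartic $G(\xi)(r^2+a^2)^2-\Delta$ has a double zero at $\xi$. It is positive at $r_+$ and has positive third derivative on $I$. By the proof of Lemma~\ref{lem:convex}, its second derivative at $\xi$ is positive, which means that $G''(\xi)<0$. So every critical point is a nondegenerate maximum. Hence there is only one, and $|r-\rp|\lesssim|G'(r)|$ on $I$.

If $am=0$, then $\omega^2-\lambda G=q/(r^2+a^2)^2$. Evaluating this identity and its derivative at $r_0$ gives
\[
|\omega^2-\lambda G(r_0)|+\lambda|G'(r_0)|\lesssim|q(r_0)| .
\]
Also $c_0\leq K^2+\lambda\lesssim|\omega^2-\lambda G(r_0)|+\lambda$. Multiplying by $|G'(r_0)|$, we obtain $|G'(r_0)|\lesssim|q(r_0)|$.
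\end{proof}

Fix $\delta$ as in Lemma~\ref{lem:quartic}, so small that $\rp\in[r_++\delta,\rb-\delta]$. Fix $C_0\geq1$ such that $|q|,|q'|\leq C_0$ on $I$ throughout $\mathcal Q$.

\subsection{The current for large frequencies}
Let $\nu\geq\nu_0$, where $\nu_0\geq1$ will be taken large. Define
\[
\rt=\begin{cases}
0&\text{if }|q(r_0)|>\delta,\\
r_0&\text{if }|q(r_0)|\leq\delta\text{ and }am\neq0,\\
\rp&\text{if }|q(r_0)|\leq\delta\text{ and }am=0 .
\end{cases}
\]
By Lemmas~\ref{lem:quartic}(1) and~\ref{lem:rph}, $\rt$ takes the values required in Theorem~\ref{thm:ode}, and $z=r-\rt$ satisfies
\begin{equation}\label{eq:z}
|z|\lesssim|r-r_0|+|q(r_0)|\lesssim|r-r_0|+|q(r)|,\qquad \Delta+z^2\gtrsim1\qquad\text{on }I .
\end{equation}
Put
\[
p=Yu,\qquad \cN=\|p\|^2+\nu^2\|zu\|^2,\qquad B=K_+^2|u(r_+)|^2+\bar K_+^2|u(\rb)|^2 .
\]

We first check that it suffices to bound $\cN$. Integrating $(\Delta z|u|^2)'=(\Delta+\Delta'z)|u|^2+2z\Re(p\bar u)$ and using \eqref{eq:z}, we get $\|u\|^2\lesssim\|zu\|(\|u\|+\|p\|)$. Hence $\|u\|^2\lesssim\|zu\|^2+\|zu\|\|p\|$, and
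\begin{equation}\label{eq:uncertainty}
\nu\|u\|^2\lesssim\cN .
\end{equation}
Next, $L(zu)=zf+2p+\Delta'u$. So Lemma~\ref{lem:redshift}, applied to $zuS_{m\ell}$, gives $\|zu'\|^2\lesssim\|f\|^2+\cN$. Thus
\begin{equation}\label{eq:reduction}
\text{left side of \eqref{eq:ode}}\ \lesssim\ \|f\|^2+\cN .
\end{equation}

Put $\tilde f=f+\mu^2r^2u$. By \eqref{eq:L}, $Yp=-\nu^2qu+\Delta\tilde f$. Since $\Delta(u_1\bar u_2)'=(Yu_1)\bar u_2+u_1\overline{Yu_2}$ for any $u_1,u_2$, we have
\begin{align}
\big(|p|^2+\nu^2q|u|^2\big)'&=\nu^2q'|u|^2+2\Re(\tilde f\bar p),\label{eq:c1}\\
\big(\Re(p\bar u)\big)'&=\Delta^{-1}\big(|p|^2-\nu^2q|u|^2\big)+\Re(\tilde f\bar u),\label{eq:c2}\\
\big(\Im(p\bar u)\big)'&=\Im(f\bar u).\label{eq:c3}
\end{align}
With $N=2C_0^2/\delta^2$, our current is
\begin{equation}\label{eq:J}
J=y\big(|p|^2+\nu^2q|u|^2\big)+w\Re(p\bar u),\qquad
y=\sinh\big(N(r-r_0)\big),\qquad w=\Delta y'\Big(1-\frac q{C_0}\Big).
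\end{equation}
The functions $y,w,w'$ are bounded independently of the frequency. By \eqref{eq:c1} and \eqref{eq:c2},
\begin{equation}\label{eq:Jprime}
J'=y'\Big(2-\frac q{C_0}\Big)|p|^2+\nu^2\Big(yq'+\frac{y'q^2}{C_0}\Big)|u|^2
+w'\Re(p\bar u)+\Re\big(\tilde f\,(2y\bar p+w\bar u)\big).
\end{equation}
The coefficient of $|p|^2$ is at least $N$. Where $q\leq\delta$, Lemma~\ref{lem:quartic}(2) gives $yq'\geq N\delta(r-r_0)^2$. Where $q>\delta$, we have $|yq'|\leq C_0y'/N\leq y'q^2/(2C_0)$. In both cases,
\[
yq'+\frac{y'q^2}{C_0}\gtrsim(r-r_0)^2+q^2\gtrsim z^2 .
\]
At the endpoints $p=ihKu$ and $w=0$, so $J=2yK^2|u|^2$ there. Integrating \eqref{eq:Jprime} and using \eqref{eq:uncertainty}, we find
\[
\cN\lesssim B+(\|f\|+\|u\|)(\|p\|+\|u\|)\lesssim B+\|f\|\cN^{1/2}+\nu^{-1/2}\cN .
\]
For large $\nu_0$ this gives
\begin{equation}\label{eq:NB}
\cN\lesssim\|f\|^2+B .
\end{equation}

\subsection{The boundary terms}
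If $K_+\bar K_+\geq0$, multiplying \eqref{eq:flux} by $\sigma$ gives $B\leq\sigma\Im\langle f,u\rangle$. By \eqref{eq:reduction} and \eqref{eq:NB}, estimate \eqref{eq:ode} then holds at these large frequencies for some $C_2$, which we now fix, and for all $C_1\geq C_2$.

At all other frequencies we shall prove that
\begin{equation}\label{eq:nontrapped}
\|u'\|+(\nu+\mu)\|u\|\lesssim\|f\| .
\end{equation}
This bounds both the left side of \eqref{eq:ode} and $|\sigma\langle f,u\rangle|$ by a multiple of $\|f\|^2$. So it implies \eqref{eq:ode} once $C_1$ is large enough.

Let $\nu\geq\nu_0$ and $K_+\bar K_+<0$. By Lemma~\ref{lem:quartic}(3), $q(r_0)<-\delta$. Hence $\rt=0$ and $\nu^2\|u\|^2\lesssim\cN$. Moreover $q\leq-\delta/2$ on the interval $|r-r_0|\leq\delta/(2C_0)$, which lies in $I$ by Lemma~\ref{lem:quartic}(1). Let $\eta\geq0$ be a translate of a fixed smooth function, supported in this interval, with $\int\eta=1$. Put $j=\Im(p\bar u)$. Integrating \eqref{eq:c2} against $\eta$ gives
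\[
\nu\min_I|j|\leq\int_I\eta\big(|p|^2+\nu^2|u|^2\big)\lesssim\|u\|\big(\|p\|+\|u\|+\|f\|\big).
\]
At the endpoints $|j|=|K||u|^2$. So, by \eqref{eq:c3},
\[
B\lesssim\nu\max_I|j|\leq\nu\min_I|j|+\nu\|f\|\|u\|\lesssim\nu^{-1}\cN+\|f\|\cN^{1/2}.
\]
Inserting this in \eqref{eq:NB} gives $\cN\lesssim\|f\|^2$ for large $\nu_0$, which we now fix. With \eqref{eq:reduction}, this proves \eqref{eq:nontrapped}.

\subsection{The bounded frequencies}
For $\nu<\nu_0$ we set $\rt=0$ and prove \eqref{eq:nontrapped}. If $m=\mu=0$ and $|\omega|\leq\epsilon_0$, it follows from Lemma~\ref{lem:zero} applied to $uS_{0\ell}$, because $\lambda\lesssim\|\sn S_{0\ell}\|^2+\omega^2$ by \eqref{eq:U}.

For the remaining frequencies, by Lemma~\ref{lem:redshift}, it suffices to show that $\|u\|\lesssim\|Lu\|$. If this fails, there are such frequencies $(\omega_j,m_j,\ell_j)$ and functions $u_j$ with $\|u_j\|=1$ and $\|L_ju_j\|\to0$. By Lemma~\ref{lem:redshift}, $u_j$ is bounded in $H^1(I)$. Along a subsequence, $m_j=m$, $\omega_j\to\omega$, $\lambda_j\to\lambda$, and $u_j\to u$ weakly in $H^1$ and strongly in $L^2$. Since $A(\omega_j)-A(\omega)\to0$ in norm, $\lambda$ is an eigenvalue of $A(\omega)$. Thus $u\in H^1(I)$ is a nonzero solution of $Lu=0$ at a real frequency.

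The case $\omega=m=\mu=0$ has been excluded. So, by Lemma~\ref{lem:modes}, $u$ is smooth and the frequency is superradiant. This is impossible if $am=0$, and it is impossible by definition if $(a,M)\in\MSt$. This completes the proof of Theorem~\ref{thm:ode}, and hence of Theorem~1. \qed

\end{document}
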